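\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage[left=2.7cm,right=2.7cm,top=3.5cm,bottom=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Div}{\mathrm{Div}}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\T}{\mathrm{T}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
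\newcommand{\cH}{\mathcal{H}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cM}{\mathcal{M}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\wind}{wind}
\newcommand{\too}{\longrightarrow}

\begin{document}

\title[Real quadratic singular moduli and cross-ratios]{Antisymmetry of real quadratic singular moduli via cross-ratios}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the antisymmetry of real quadratic singular moduli, which was conjectured by Darmon--Vonk and first proved by Sprehe. Up to units, a fixed power of such a singular modulus is a convergent product of cross-ratios whose exponents are intersection numbers of geodesic segments. Exchanging the two points changes the sign of every exponent. The same product yields Sprehe's comparison with rigid meromorphic cocycles in two variables.
\end{abstract}

\maketitle

\tableofcontents

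\section{Introduction}
Classical singular moduli are the values of the $j$-function at imaginary quadratic arguments. Their differences $j(\tau_1)-j(\tau_2)$, whose norms were factored by Gross and Zagier \cite{GZ}, change sign when the arguments are exchanged. Darmon and Vonk \cite{DV21} proposed a $p$-adic substitute for these differences in which both arguments are real quadratic. For this substitute the symmetry can no longer be read off from the definition.

Let $\Gamma$ be $\SL_2(\Z[1/p])$, or its analogue in an indefinite quaternion algebra that is split at $p$. It acts on Drinfeld's upper half-plane $\cH_p$ and on the group $\cM^\times$ of non-zero rigid meromorphic functions on $\cH_p$. Each real quadratic point, or RM point, $\omega\in\cH_p$ comes with an automorph $\gamma_\omega\in\Gamma$, a real quadratic unit $\varepsilon_\omega$, and a divisor-valued cohomology class $[\cD_\omega]$. For suitable Hecke operators $\T$, the class $\T[\cD_\omega]$ is the divisor of some $\cJ_\omega^\T\in\HH^1(\Gamma,\cM^\times)$, and one sets
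\[
J_p^\T(\tau,\omega):=\cJ_\omega^\T(\gamma_\tau)(\tau).
\]
This number is defined modulo the group $E_\tau$ of those elements of $\C_p^\times$ that have a positive power in $\varepsilon_\tau^\Z$. The following statement was conjectured in \cite[Remark 3.19]{DV21} and proved by Sprehe \cite[Conjecture A]{Sp}.

\medskip\noindent
{\bf Theorem A [Corollary \ref{cor:anti}].} {\em We have $J_p^\T(\tau,\omega)\cdot J_p^\T(\omega,\tau)\in E_\tau\cdot E_\omega$.}

\medskip
Our hypotheses on $\T$, $\tau$ and $\omega$ are listed in Section \ref{sec:DV}. They hold in all cases treated in \cite{Sp}.

Sprehe works in two variables, with the orthogonal cocycles of Darmon--Gehrmann--Lipnowski \cite{DGL}. He lifts a divisor-valued $2$-cocycle of $\Gamma^2$ to meromorphic functions on $\cH_p^2$, shows that the values $\widehat J_p^\T$ of the lift are antisymmetric, and compares them with $J_p^\T$. This uses the units and the Picard group of $\cH_p^2$ from \cite{GS}, K\"unneth computations of obstructions in degree $3$, and a cochain-level comparison through the Eilenberg--Zilber map.

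We prove Theorem A in one variable, by giving a formula for $J_p^\T$. The abelianization of $\Gamma$ is finite, say of exponent $m$. This lets us replace $m$ times the cycle $\gamma_\tau\otimes(\tau)$ by a finite sum $\sum_i c_i\otimes d_i$, where the $c_i$ are geodesic segments in the complex upper half-plane and the $d_i$ are divisors of \emph{degree zero} on $\cH_p$. We do the same for $\omega$, obtaining $\sum_j c'_j\otimes d'_j$, and put
\[
\Theta^\T(\tau,\omega):=\prod_{i,j}\ \prod_{g}\ [d_i,g d'_j]^{\,\T(g)\,(c_i\cdot gc'_j)}.
\]
Here $g$ runs over the double cosets of $\T$, which have multiplicities $\T(g)$, the bracket is the cross-ratio, and the dot is the intersection number. The product converges because both divisors have degree zero.

\medskip\noindent
{\bf Theorem B [Theorem \ref{thm:product}].} {\em We have $J_p^\T(\tau,\omega)^{2m^2}\equiv\Theta^\T(\tau,\omega)$ modulo $E_\tau$.}

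\medskip
Cross-ratios are symmetric and intersection numbers are antisymmetric, so Theorem A follows at once. The function $\widehat J_p^\T$ plays no part in this argument. However, the same product computes it, and so we also recover the comparison theorem \cite[Theorem B]{Sp}.

\medskip\noindent
{\bf Theorem C [Theorem \ref{thm:comparison}].} {\em We have $\widehat J_p^\T(\tau,\omega)^{m^2}=\Theta^\T(\tau,\omega)^{-1}$. Consequently $\widehat J_p^\T(\tau,\omega)\equiv J_p^\T(\tau,\omega)^{-2}$ modulo $E_\tau$.}

\medskip
We prove this for every two-variable class with the prescribed divisor. The existence of such a class, which enters the definition of $\widehat J_p^\T$ in \cite{Sp}, is neither used nor reproved here. We also leave aside the modularity theorem of \cite{Sp}, which is a separate result.

The ingredients of the proof have earlier sources. Infinite products of cross-ratios are the theta functions of Manin--Drinfeld \cite{MD}. The closest precedents for $\Theta^\T$ are due to Darmon and Vonk: the theta symbols of \cite{DVBor}, the $p$-arithmetic intersections of geodesics in \cite{DVInt}, and the $p$-adic Green's function on pairs of RM cycles in \cite{DVGreen}. The idea of weighting cross-ratios by intersection numbers is theirs, and we claim no novelty for the pairing as such. Passing to cycles with coefficients of degree zero goes back to work on Stark--Heegner points by Greenberg \cite{Gr} and Guitart--Masdeu \cite{GM}. Guitart--Masdeu--Xarles \cite{GMX} apply this device to singular moduli, working with arithmetic groups. Lemma \ref{lem:analytic}, which says that $J_p^\T$ is well defined, is in \cite[Section 5.1]{Sp}, and we include a condensed version of that argument. Our contribution is the direct identification of $J_p^\T$ and $\widehat J_p^\T$ with a single product in which $\tau$ and $\omega$ are treated alike. Apart from textbook material, the proofs use only the classical facts (F1)--(F3) below.

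Section \ref{sec:div} introduces the divisor-valued cocycles, and Section \ref{sec:lift} contains three lemmas on the cohomology of $\Gamma$. In Section \ref{sec:theta} we construct a product with divisor $2m[\cD_\omega]$. The theorems are deduced in Section \ref{sec:eval}.

\section*{Preliminaries and notations}
\subsubsection*{Groups and half-planes}
Let $B/\Q$ be an indefinite quaternion algebra that is split at the prime $p$, with main involution $g\mapsto\bar g$ and a maximal order $R$. Let $G\subset B^\times$ be the group of elements of positive reduced norm, and $\Gamma$ the group of elements of $R[1/p]$ of reduced norm $1$. We choose splittings of $B$ at $\infty$ and at $p$, the latter taking $R\otimes\Z_p$ to $\mathrm{M}_2(\Z_p)$. Then $G/\Q^\times$ acts on the complex upper half-plane $\cH_\infty$ and on $\cH_p=\PP^1(\C_p)\setminus\PP^1(\Q_p)$. Note that $\bar g$ acts as $g^{-1}$. We also choose embeddings of $\overline\Q$ into $\C$ and $\C_p$.

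Let $v_0$ be the standard vertex of the Bruhat--Tits tree, and let $h(g)$ be the distance from $v_0$ to $gv_0$. The points of $\cH_p$ that reduce to the closed ball of radius $r$ around $v_0$ form an affinoid $U_r$. These affinoids exhaust $\cH_p$, and $U_r\cap gU_r=\emptyset$ if $h(g)>2r$.

\subsubsection*{Functions and divisors}
We write $\cA^\times\subset\cM^\times$ for the groups of invertible analytic and of non-zero meromorphic functions on $\cH_p$, with the action $(gf)(z)=f(g^{-1}z)$. The group of locally finite divisors is $\Div^\dagger(\cH_p)$. The finite divisors supported on a set $S$ form the group $\Div(S)$, and those of degree zero form $\Div^0(S)$. If a finite divisor $d=\sum d(z)\,(z)$ avoids the zeros and poles of $f$, we put $f(d)=\prod f(z)^{d(z)}$. When $d$ has degree zero, this depends only on $f$ modulo $\C_p^\times$.

\subsubsection*{Classical facts}
\begin{enumerate}
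\item[(F1)] The group $\Gamma$ is discrete in $\SL_2(\R)\times\SL_2(\Q_p)$ and dense in each factor. An edge $e$ from $v_0$ to a neighbour $v_1$ is a fundamental domain for its action on the tree, so $\Gamma$ is the amalgam $\Gamma_0*_{\Gamma_e}\Gamma_1$ of the stabilizers. These are finitely presented Fuchsian groups, and hence $\Gamma$ is finitely presented. They are cocompact if $B$ is non-split, while $\Gamma_0\simeq\Gamma_1\simeq\SL_2(\Z)$ if $B$ is split. See \cite[Chapters 28 and 38]{Vo} and \cite[II.1.4]{Se}.
\item[(F2)] Each double coset $\Gamma g\Gamma\subset G$ is a finite union of cosets $\Gamma\alpha$. By strong approximation it is determined by the reduced norm and the local elementary divisors of $g$, so it contains $\bar g$. See \cite[Section 5.3]{Mi}.
\item[(F3)] The divisor map identifies $\cM^\times/\cA^\times$ with $\Div^\dagger(\cH_p)$. Moreover, there is van der Put's exact sequence of $G$-modules
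\[
1\too\cA^\times/\C_p^\times\xrightarrow{\ \rho\ }\cF_{\mathrm{edge}}\xrightarrow{\ \Sigma\ }\cF_{\mathrm{vert}}\too0.
\]
Here $\cF_{\mathrm{edge}}$ consists of the alternating $\Z$-valued functions on oriented edges, $\cF_{\mathrm{vert}}$ consists of all $\Z$-valued functions on vertices, and $\Sigma$ sums over the edges leaving a vertex. A function $f\in\cA^\times$ has constant valuation $\nu_v(f)$ above each vertex $v$. The value of $\rho(f)$ on the edge from $v$ to $v'$ is $\nu_v(f)-\nu_{v'}(f)$, which is also the residue of $\mathrm{d}f/f$ on the corresponding oriented annulus. See \cite[Theorems 2.7.6 and 2.7.11]{FvdP} and \cite{vdP}.
\end{enumerate}

\section{Divisor-valued cocycles}\label{sec:div}
\subsection{Geodesics and intersection numbers}\label{sec:geod}
An \emph{RM point} is a point $\omega\in\cH_p$ that is fixed by $K^\times$ for some real quadratic field $K\subset B$. Its stabilizer in $\Gamma$ is $\pm\gamma_\omega^\Z$. The \emph{automorph} $\gamma_\omega$ is normalized by asking that its eigenvalue $\varepsilon_\omega$ on the column vector $(\omega,1)$ be greater than $1$. Let $\Delta_\omega\subset\cH_\infty$ be the axis of $\gamma_\omega$, oriented in the direction of translation.

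A \emph{chain} is a finite $\Z$-linear combination of oriented geodesic segments $[z_0,z_1]$ in $\cH_\infty$. Two segments are \emph{transverse} if neither contains an endpoint of the other. We fix an orientation of $\cH_\infty$. Transverse segments then have a signed intersection number, which we extend bilinearly. It satisfies
\begin{equation}\label{eq:int}
gc\cdot gc'=c\cdot c'=-\,c'\cdot c\qquad\text{for }g\in G.
\end{equation}
A closed chain $\lambda$ has a winding number function $\wind_\lambda$, which vanishes outside a compact set, and
\begin{equation}\label{eq:wind}
\lambda\cdot[z_0,z_1]=\wind_\lambda(z_1)-\wind_\lambda(z_0).
\end{equation}

For $x\in\cH_\infty$, an \emph{$x$-segment} is a segment with both ends in $Gx$, and an \emph{$x$-chain} is a combination of $x$-segments. We fix two points $x,y\in\cH_\infty$ that lie on the axis of no RM point, and such that every $x$-segment is transverse to every $y$-segment. Since $G$ is countable, these conditions exclude only a null set of pairs $(x,y)$. They are symmetric in $x$ and $y$.

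Call a function $n\colon G\to\Z$ \emph{locally finite} if, for each $r$, its support contains only finitely many $g$ with $h(g)\le r$. In that case $\sum_g n(g)\,(gz)$ lies in $\Div^\dagger(\cH_p)$ for every $z\in\cH_p$.

\begin{lemma}\label{lem:finite}
Let $C\subset\cH_\infty$ be compact. Suppose that $n\colon G\to\Z$ is supported on finitely many cosets $\Gamma\alpha$, and that $n(g)=0$ unless $gC$ meets $C$. Then $n$ is locally finite.
\end{lemma}
\begin{proof}
The conditions $\gamma\alpha C\cap C\neq\emptyset$ and $h(\gamma\alpha)\le r$ confine $\gamma$ to a compact subset of $\SL_2(\R)\times\SL_2(\Q_p)$, in which $\Gamma$ is discrete.
\end{proof}

The lemma applies to every family of intersection numbers or winding numbers of chains that occurs below.

\subsection{Symbols and Hecke operators}
Let $M$ be a $G$-module. An $M$-valued \emph{symbol} is an additive $\Gamma$-equivariant map $\phi$ from $x$-chains to $M$ that vanishes on closed chains. It gives a cocycle $\gamma\mapsto\phi([x,\gamma x])$, and hence a class $[\phi]\in\HH^1(\Gamma,M)$.

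We regard a \emph{Hecke operator} as a $\Gamma$-bi-invariant function $\T\colon G\to\Z$ supported on finitely many double cosets. Its action on $\HH^i(\Gamma,M)$ commutes with the long exact sequences attached to sequences of $G$-modules. On symbols the action is
\[
(\T\phi)(c)=\sum_{\alpha\in\Gamma\backslash G}\T(\alpha)\,\alpha^{-1}\phi(\alpha c).
\]
By (F2) we have $\T(\bar g)=\T(g)$. So for a function $\Phi$ on $G/\Q^\times$ we may reindex as follows:
\begin{equation}\label{eq:unfold}
\sum_{\alpha\in\Gamma\backslash G}\T(\alpha)\sum_{\gamma\in\Gamma}\Phi(\alpha^{-1}\gamma)=\sum_{g\in G}\T(g)\,\Phi(g^{-1})=\sum_{g\in G}\T(g)\,\Phi(g).
\end{equation}

\subsection{The class of an RM point}
The Darmon--Vonk class $[\cD_\omega]\in\HH^1(\Gamma,\Div^\dagger(\cH_p))$ is the class of the symbol
\[
\cD_\omega(c)=\sum_{w\in\Gamma\omega}(c\cdot\Delta_w)\,(w).
\]
Moving the base point $x$ changes the cocycle by a coboundary. We need a more flexible description of this class. For a chain $\ell$ whose segments are transverse to all $x$-segments, put
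\[
D_\ell(c):=\sum_{\gamma\in\Gamma}(c\cdot\gamma\ell)\,(\gamma\omega)\in\Div^\dagger(\cH_p).
\]

\begin{lemma}\label{lem:divisor}
If $\ell$ is a $y$-chain with boundary $k\big((\gamma_\omega y)-(y)\big)$ for some $k\in\Z$, then $D_\ell$ is a symbol of class $2k[\cD_\omega]$.
\end{lemma}
\begin{proof}
For all but countably many $y_0\in\Delta_\omega$, the segments $s=[y,y_0]$ and $\delta=[y_0,\gamma_\omega y_0]$ are transverse to all $x$-segments. Fix such a point and write
\[
\ell=k\delta+k(s-\gamma_\omega s)+\lambda.
\]
Comparing boundaries shows that $\lambda$ is closed. We treat the three terms in turn.

The translates of $\delta$ under $\pm\gamma_\omega^\Z$ cover $\Delta_\omega$ twice, so $D_\delta=2\cD_\omega$. Since $\gamma_\omega$ fixes $\omega$, we have $D_{\gamma_\omega s}=D_s$. Finally, \eqref{eq:int} and \eqref{eq:wind} give
\[
D_\lambda([x_0,x_1])=W(x_0)-W(x_1),\qquad\text{where}\quad W(x_0):=\sum_{\gamma\in\Gamma}\wind_\lambda(\gamma^{-1}x_0)\,(\gamma\omega).
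\]
The map $W\colon Gx\to\Div^\dagger(\cH_p)$ is $\Gamma$-equivariant. Hence $D_\lambda$ is a symbol whose cocycle is a coboundary.
\end{proof}

\section{Lifting obstructions and analytic cocycles}\label{sec:lift}
For a cocompact Fuchsian group $\Lambda$, Hodge theory identifies $\Hom(\Lambda,\R)$ with the space of $\Lambda$-invariant harmonic $1$-forms on $\cH_\infty$. Restriction to a subgroup of finite index becomes inclusion, and corestriction becomes the trace. These two maps are adjoint for the $L^2$ inner products.

\begin{lemma}\label{lem:ab}
The abelianization $\Gamma^{\mathrm{ab}}$ is finite.
\end{lemma}
\begin{proof}
As $\Gamma$ is finitely generated, it suffices to show that every homomorphism $\chi\colon\Gamma\to\R$ vanishes on $\Gamma_0$ and $\Gamma_1$. If $B$ is split, this holds because $\SL_2(\Z)$ is generated by torsion elements. Otherwise, the harmonic forms of $\chi|_{\Gamma_0}$ and $\chi|_{\Gamma_1}$ coincide, as both represent $\chi|_{\Gamma_e}$. This form is invariant under $\Gamma$, hence under $\SL_2(\R)$, and so it is zero.
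\end{proof}

From now on $m$ denotes the exponent of $\Gamma^{\mathrm{ab}}$.

\begin{lemma}\label{lem:obstruction}
If $\T$ annihilates $\HH^2(\Gamma,\Q)$, then $N\T$ annihilates $\HH^2(\Gamma,\C_p^\times)$ for some $N\ge1$.
\end{lemma}
\begin{proof}
For a divisible group $A$ we have $\HH^2(\Gamma,A)=\Hom(\HH_2(\Gamma,\Z),A)$, and $\T$ acts through an endomorphism of the finitely generated group $\HH_2(\Gamma,\Z)$. The case $A=\Q$ shows that this endomorphism has finite image. Let $N$ be the order of the image.
\end{proof}

Let $\tau$ be an RM point, and put
\[
E_\tau:=\{t\in\C_p^\times: t^k\in\varepsilon_\tau^\Z\text{ for some }k\ge1\}.
\]
This group is divisible and contains all roots of unity. The same is true of $E_\tau E_\omega$, so the quotients $\C_p^\times/E_\tau$ and $\C_p^\times/E_\tau E_\omega$ are torsion-free.

\begin{lemma}\label{lem:analytic}
Every cocycle $u\colon\Gamma\to\cA^\times$ satisfies $u(\gamma_\tau)(\tau)\in E_\tau$.
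\end{lemma}
\begin{proof}
The rule $u\mapsto u(\gamma_\tau)(\tau)$ is a homomorphism on $\HH^1(\Gamma,\cA^\times)$. It sends the cocycle $\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)\mapsto a-cz$ to $\varepsilon_\tau^{-1}$, which has infinite order. It is therefore enough to show that $\HH^1(\Gamma,\cA^\times)$ has rank at most one.

Given $u$, define homomorphisms $\chi_i\colon\Gamma_i\to\R$ by $\chi_i(\gamma)=\nu_{v_i}(u(\gamma))$ for $i=0,1$. Shapiro's lemma identifies $\HH^1(\Gamma,\cF_{\mathrm{edge}})$ with $\Hom(\Gamma_e,\Z)$, and the class of $\rho(u)$ with $\chi:=\chi_0|_{\Gamma_e}-\chi_1|_{\Gamma_e}$. We claim that $\chi=0$. If $B$ is split, then $\chi_0$ and $\chi_1$ vanish. Suppose that $B$ is non-split. Under Shapiro's lemma, $\Sigma$ induces, up to sign, the corestrictions to $\Gamma_0$ and $\Gamma_1$. Since $\Sigma\circ\rho=0$, both corestrictions of $\chi$ vanish. Thus $\chi$ is orthogonal to $\chi_0|_{\Gamma_e}$ and to $\chi_1|_{\Gamma_e}$, and therefore to itself. This proves the claim.

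By (F3), the image of $\HH^1(\Gamma,\cA^\times)$ in $\HH^1(\Gamma,\cA^\times/\C_p^\times)$ now lies in the cokernel of
\[
\Z=\cF_{\mathrm{edge}}^\Gamma\too\cF_{\mathrm{vert}}^\Gamma=\Z^2,\qquad1\mapsto(p+1,-p-1),
\]
which has rank one. The kernel of $\HH^1(\Gamma,\cA^\times)\to\HH^1(\Gamma,\cA^\times/\C_p^\times)$ is a quotient of $\Hom(\Gamma,\C_p^\times)$, which is finite by Lemma \ref{lem:ab}.
\end{proof}

\section{Products of cross-ratios}\label{sec:theta}
\subsection{Convergence}
The \emph{cross-ratio} of two divisors $d,d'\in\Div^0(\cH_p)$ with disjoint supports is
\[
[d,d']:=\prod_{z,w}(z-w)^{d(z)\,d'(w)}.
\]
It is bimultiplicative, and it satisfies
\begin{equation}\label{eq:cr}
[gd,gd']=[d,d']=[d',d]\qquad\text{for }g\in\GL_2(\Q_p).
\end{equation}

\begin{lemma}\label{lem:conv}
The following hold.
\begin{enumerate}
\item If $d,d'\in\Div^0(U_r)$ and $h(g)>2r$, then $\big|[d,gd']-1\big|\le p^{2r-h(g)}$.
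\item Let $n$ be locally finite and $d'\in\Div^0(\cH_p)$. There is a unique $f\in\cM^\times/\C_p^\times$ such that
\[
f(d)=\prod_g[d,gd']^{n(g)}
\]
for all $d\in\Div^0(\cH_p)$ that avoid the divisors $gd'$ with $n(g)\neq0$. Its divisor is $\sum_g n(g)\,gd'$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) The affinoid $U_r$ is stable under $\GL_2(\Z_p)$ and lies in the annulus $p^{-r}\le|z|\le p^r$. By \eqref{eq:cr} and the Cartan decomposition we may assume that $gw=p^hw$, where $h=h(g)$. By bimultiplicativity we may assume that $d=(z_1)-(z_2)$ and $d'=(w_1)-(w_2)$. Then
\[
\big|[d,gd']-1\big|=\left|\frac{(z_1-z_2)\,p^h(w_1-w_2)}{(z_1-p^hw_2)(z_2-p^hw_1)}\right|=\big|z_2^{-1}-z_1^{-1}\big|\cdot\big|p^h(w_1-w_2)\big|\le p^{2r-h}.
\]

(2) Choose $z_0\in\cH_p$ outside the supports of all $gd'$. The rational function $z\mapsto[(z)-(z_0),gd']$ has divisor $gd'$. Raise it to the power $n(g)$ and take the product over $g$. For $r$ large, (1) shows that the factors with $h(g)>2r$ converge uniformly to a unit on $U_r$, and only finitely many other factors are non-trivial. This gives $f$. It is unique because its values on the divisors $(z)-(z_0)$ are prescribed.
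\end{proof}

The factors of such a product tend to $1$, so they may be reordered and regrouped freely.

\subsection{Cycles of degree zero}
Fix RM points $\tau$ and $\omega$. Let $I\subset\Z[\Gamma]$ be the augmentation ideal, and let $A\mapsto A^*$ be the anti-involution of $\Z[\Gamma]$ extending $\gamma\mapsto\gamma^{-1}$. Since $I/I^2\simeq\Gamma^{\mathrm{ab}}$ is killed by $m$, there are finite expressions
\begin{equation}\label{eq:key}
m(\gamma_\tau-1)=\sum_iA_i\,(b_i-1),\qquad m(\gamma_\omega-1)=\sum_jA'_j\,(b'_j-1)
\end{equation}
with $A_i,A'_j\in I$ and $b_i,b'_j\in\Gamma$. We fix them and put
\[
c_i:=[x,b_ix],\qquad d_i:=A_i^*(\tau),\qquad c'_j:=[y,b'_jy],\qquad d'_j:=(A'_j)^*(\omega).
\]
Thus $d_i\in\Div^0(\Gamma\tau)$ and $d'_j\in\Div^0(\Gamma\omega)$. Apply $*$ to \eqref{eq:key}, and let the results act on $(\tau)$ and $(\omega)$ respectively. Each automorph fixes its RM point, so
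\begin{equation}\label{eq:cycle}
\sum_i(b_i^{-1}-1)\,d_i=0,\qquad\sum_j\big((b'_j)^{-1}-1\big)\,d'_j=0.
\end{equation}

\subsection{The theta cocycle of an RM point}
For an $x$-chain $c$, Lemmas \ref{lem:finite} and \ref{lem:conv} provide an element $\theta_\omega(c)\in\cM^\times/\C_p^\times$ such that
\[
\theta_\omega(c)(d)=\prod_j\prod_{\gamma\in\Gamma}[d,\gamma d'_j]^{\,c\cdot\gamma c'_j}\qquad\text{for all }d\in\Div^0(\cH_p\setminus\Gamma\omega).
\]

\begin{proposition}\label{prop:theta}
The map $\theta_\omega$ is a symbol, and $\dv[\theta_\omega]=2m[\cD_\omega]$.
\end{proposition}
\begin{proof}
The map is a homomorphism in $c$, and it is $\Gamma$-equivariant by \eqref{eq:int} and \eqref{eq:cr}. Let $c$ be closed. By \eqref{eq:wind} we have $c\cdot\gamma c'_j=\wind_c(\gamma b'_jy)-\wind_c(\gamma y)$, and each of the two terms is a locally finite function of $\gamma$. Split the product accordingly, and replace $\gamma$ by $\gamma(b'_j)^{-1}$ in the first part. By \eqref{eq:cycle} this gives
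\[
\theta_\omega(c)(d)=\prod_{\gamma\in\Gamma}\Big[d,\ \gamma\sum_j\big((b'_j)^{-1}-1\big)d'_j\Big]^{\wind_c(\gamma y)}=1.
\]
So $\theta_\omega$ is a symbol.

For $a\in\Gamma$, the substitution $\gamma\mapsto\gamma a$ turns $\sum_\gamma(c\cdot\gamma c'_j)\,(\gamma a^{-1}\omega)$ into $D_{ac'_j}(c)$. By linearity in $a$,
\[
\dv\theta_\omega(c)=\sum_j\sum_{\gamma\in\Gamma}(c\cdot\gamma c'_j)\,\gamma(A'_j)^*(\omega)=D_\ell(c),\qquad\text{where}\quad\ell:=\sum_jA'_jc'_j.
\]
By \eqref{eq:key}, the boundary of $\ell$ is $m\big((\gamma_\omega y)-(y)\big)$. Now apply Lemma \ref{lem:divisor}.
\end{proof}

\section{Evaluations and antisymmetry}\label{sec:eval}
\subsection{The Darmon--Vonk case}\label{sec:DV}
A cocycle $J\colon\Gamma\to\cM^\times$ is \emph{regular at $\tau$} if $J(\gamma_\tau)$ has neither a zero nor a pole at $\tau$. Its \emph{value} is then $J[\tau]:=J(\gamma_\tau)(\tau)$. The derivative of $\gamma_\tau^{-1}$ at $\tau$ is $\varepsilon_\tau^2$. Hence the coboundary of a function of order $k$ at $\tau$ is regular, with value $\varepsilon_\tau^{2k}$. So regularity, and the value modulo $E_\tau$, depend only on the cohomology class.

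We assume that the Hecke operator $\T$ satisfies the following conditions.
\begin{enumerate}
\item[(a)] $\T$ annihilates $\HH^2(\Gamma,\Q)$.
\item[(b)] $\tau\neq g\omega$ whenever $\T(g)\neq0$.
\item[(c)] $\T[\cD_\omega]$ and $\T[\cD_\tau]$ are the divisors of classes $\cJ_\omega^\T$ and $\cJ_\tau^\T$ in $\HH^1(\Gamma,\cM^\times)$.
\end{enumerate}
These conditions are symmetric in $\tau$ and $\omega$, because $\T(\bar g)=\T(g)$. In \cite{Sp} it is assumed that $\tau\notin G\omega$, and that $\T$ lies in an ideal $\mathcal{I}_p$ which by its definition annihilates $\HH^2(\Gamma,\Z)$ and $\HH^2(\Gamma,\cA^\times)$. Those assumptions imply (a), (b) and (c).

\begin{definition}
For any choice of the classes in (c), put $J_p^\T(\tau,\omega):=\cJ_\omega^\T[\tau]$ and
\[
\Theta^\T(\tau,\omega):=\prod_{i,j}\prod_{g\in G}[d_i,gd'_j]^{\,\T(g)\,(c_i\cdot gc'_j)}\in\C_p^\times.
\]
Define $J_p^\T(\omega,\tau)$ and $\Theta^\T(\omega,\tau)$ by exchanging $(\tau,x,A_i,b_i)$ with $(\omega,y,A'_j,b'_j)$.
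\end{definition}

The cross-ratios with $\T(g)\neq0$ are defined by (b), and the product converges by Lemmas \ref{lem:finite} and \ref{lem:conv}. The regularity needed in the definition is part of the next theorem.

\begin{theorem}\label{thm:product}
The class $\cJ_\omega^\T$ is regular at $\tau$, and
\[
J_p^\T(\tau,\omega)^{2m^2}\equiv\Theta^\T(\tau,\omega)\pmod{E_\tau}.
\]
\end{theorem}
\begin{proof}
The obstruction to lifting a cocycle from $\cM^\times/\C_p^\times$ to $\cM^\times$ lies in $\HH^2(\Gamma,\C_p^\times)$, and it commutes with $\T$. By Lemma \ref{lem:obstruction} there are $N\ge1$ and a cocycle $J\colon\Gamma\to\cM^\times$ with
\[
J(\gamma)\equiv(\T\theta_\omega)([x,\gamma x])^N\pmod{\C_p^\times}\qquad\text{for all }\gamma\in\Gamma.
\]
The zeros and poles of these functions are of the form $g\omega$ with $\T(g)\ne0$. By (b), none of them lies in $\Gamma\tau$.

The cocycle relation says that $\gamma-1\mapsto J(\gamma)$ is a homomorphism of $\Gamma$-modules $I\to\cM^\times$. Applying it to \eqref{eq:key} gives $J(\gamma_\tau)^m=\prod_iA_iJ(b_i)$. We evaluate at $\tau$ and use $(A_if)(\tau)=f(d_i)$:
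\[
J[\tau]^m=\prod_iJ(b_i)(d_i)=\prod_i\prod_{\alpha\in\Gamma\backslash G}\theta_\omega(\alpha c_i)(\alpha d_i)^{N\T(\alpha)}.
\]
By \eqref{eq:int} and \eqref{eq:cr} we have $\theta_\omega(\alpha c_i)(\alpha d_i)=\prod_{j,\gamma}[d_i,\alpha^{-1}\gamma d'_j]^{\,c_i\cdot\alpha^{-1}\gamma c'_j}$. Hence \eqref{eq:unfold} yields
\begin{equation}\label{eq:exact}
J[\tau]^m=\Theta^\T(\tau,\omega)^N.
\end{equation}

By Proposition \ref{prop:theta}, the class of $J$ has divisor $2mN\,\T[\cD_\omega]$. So does $(\cJ_\omega^\T)^{2mN}$. By (F3), the two classes differ by a class coming from $\HH^1(\Gamma,\cA^\times)$. Thus $\cJ_\omega^\T$ is regular at $\tau$, and Lemma \ref{lem:analytic} gives
\[
\cJ_\omega^\T[\tau]^{2m^2N}\equiv J[\tau]^m=\Theta^\T(\tau,\omega)^N\pmod{E_\tau}.
\]
We may cancel $N$ because $\C_p^\times/E_\tau$ is torsion-free.
\end{proof}

\begin{corollary}\label{cor:anti}
We have $\Theta^\T(\omega,\tau)=\Theta^\T(\tau,\omega)^{-1}$ and
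\[
J_p^\T(\tau,\omega)\cdot J_p^\T(\omega,\tau)\in E_\tau\cdot E_\omega.
\]
\end{corollary}
\begin{proof}
The first identity follows, factor by factor, from
\[
[d'_j,gd_i]=[d_i,\bar gd'_j],\qquad c'_j\cdot gc_i=-\,c_i\cdot\bar gc'_j,\qquad\T(g)=\T(\bar g).
\]
By Theorem \ref{thm:product}, applied to $(\tau,\omega)$ and to $(\omega,\tau)$, the $2m^2$-th power of $J_p^\T(\tau,\omega)J_p^\T(\omega,\tau)$ lies in $E_\tau E_\omega$. The claim follows because $\C_p^\times/E_\tau E_\omega$ is torsion-free.
\end{proof}

\begin{remark}
The construction of $J$ uses only (a). So any $\T$ satisfying (a) has a multiple, namely $2mN\T$, that satisfies (c). By \eqref{eq:exact}, the lifts constructed for this multiple are antisymmetric up to an $m$-th root of unity.
\end{remark}

\subsection{Comparison with the $4$-dimensional case}
The proof of antisymmetry is complete. To compare with the function $\widehat J_p^\T$ of \cite[Section 5.2]{Sp}, we first recall its definition. As in that paper, we now assume that $\tau\notin G\omega$.

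For $g\in G$, let $\Delta_{g,p}\subset\cH_p^2$ and $\Delta_{g,\infty}\subset\cH_\infty^2$ be the sets of pairs $(gw,w)$. Let $\cM_{\mathrm{rq}}^\times$ be the group of non-zero meromorphic functions on $\cH_p^2$ whose divisor has the form $\sum_gn(g)\Delta_{g,p}$, with $g$ running over representatives of $G/\Q^\times$. The function $n$ is then locally finite, since $\Delta_{g,p}$ meets $U_r^2$ whenever $h(g)\le r$.

Let $S$ be a singular $2$-chain in $\cH_\infty^2$ whose boundary avoids all the $\Delta_{g,\infty}$. The Kudla--Millson cocycle is defined by $\cD_1(S)=\sum_{\gamma\in\Gamma}(S\cap\Delta_{\gamma,\infty})\,\Delta_{\gamma,p}$. By \eqref{eq:unfold}, its Hecke translate in the first variable is
\begin{equation}\label{eq:KM}
\big((\T\times1)\cD_1\big)(S)=\sum_{g\in G}\T(g)\,(S\cap\Delta_{g,\infty})\,\Delta_{g,p}.
\end{equation}
If $c$ is an $x$-segment and $c'$ is a $y$-segment, then the square $c\times c'$ meets $\Delta_{g,\infty}$ exactly when $c$ crosses $gc'$, and it does so transversally in one point. We orient the cycles $\Delta_{g,\infty}$ so that
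\begin{equation}\label{eq:sign}
(c\times c')\cap\Delta_{g,\infty}=-\,c\cdot gc'.
\end{equation}
This is the sign convention of \cite{Sp}. The opposite one would invert $\widehat J_p^\T$.

We compute the cohomology of $\Gamma^2$ with the resolution $F_\bullet\otimes F_\bullet$, where $F_k=\Z[\Gamma^{k+1}]$ is the bar resolution. For a $2$-cocycle $J$, write $J(b,b')$ for its value on $(1,b)\otimes(1,b')$. Map the first factor $F_\bullet$ to geodesic simplices with vertices in $\Gamma x$, map the second to geodesic simplices with vertices in $\Gamma y$, and take products. By the choice of $x$ and $y$, the resulting cells of dimension at most one avoid every $\Delta_{g,\infty}$. So \eqref{eq:KM} pulls back to a $2$-cocycle $D$ that represents $(\T\times1)[\cD_1]$, and \eqref{eq:sign} gives
\begin{equation}\label{eq:D}
D(b_i,b'_j)=-\sum_{g\in G}\T(g)\,(c_i\cdot gc'_j)\,\Delta_{g,p}.
\end{equation}

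\begin{definition}
Let $J$ be any $2$-cocycle of $\Gamma^2$ with values in $\cM_{\mathrm{rq}}^\times$ whose divisor has class $(\T\times1)[\cD_1]$. Put $\widehat J_p^\T(\tau,\omega):=J(\gamma_\tau,\gamma_\omega)(\tau,\omega)$.
\end{definition}

The next lemma is a variant of the description of the units on $\cH_p^2$ in \cite{GS}. We give a direct proof.

\begin{lemma}\label{lem:two}
Let $f\in\cM_{\mathrm{rq}}^\times$ have divisor $\sum_gn(g)\Delta_{g,p}$. For $d\in\Div^0(\Gamma\tau)$ and $d'\in\Div^0(\Gamma\omega)$ we have
\[
f(d\times d'):=\prod_{z,w}f(z,w)^{d(z)\,d'(w)}=\prod_g[d,gd']^{n(g)}.
\]
\end{lemma}
\begin{proof}
It suffices to treat $d=(z)-(\tau)$ and $d'=(w)-(\omega)$. Let $z$ and $w$ vary in $\cH_p$, and let $q(z,w)$ be the quotient of the two sides. Take $r$ with $\tau,\omega\in U_r$. On $U_r^2$, the function $f$ is a unit $f_r$ times the finite product $\prod_{h(g)\le2r}(z-gw)^{n(g)}$. Therefore
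\[
q(z,w)=f_r(d\times d')\prod_{h(g)>2r}[d,gd']^{-n(g)}\qquad\text{on }U_r^2.
\]
By Lemma \ref{lem:conv}(1), $q$ is an invertible analytic function on $\cH_p^2$, and $q(z,\omega)=q(\tau,w)=1$.

The value of $\rho(q(\cdot,w))$ on a given edge is a Laurent coefficient of $q^{-1}\partial q/\partial z$, so it is analytic in $w$. It is also an integer. As $\cH_p$ is connected, it is constant in $w$, and setting $w=\omega$ shows that it is zero. By (F3), the function $q(\cdot,w)$ is constant. Hence $q(z,w)=q(\tau,w)=1$.
\end{proof}

\begin{theorem}\label{thm:comparison}
We have $\widehat J_p^\T(\tau,\omega)^{m^2}=\Theta^\T(\tau,\omega)^{-1}$. Consequently
\[
\widehat J_p^\T(\tau,\omega)\equiv J_p^\T(\tau,\omega)^{-2}\pmod{E_\tau}.
\]
\end{theorem}
\begin{proof}
By \eqref{eq:cycle}, the chain $C_\tau:=\sum_i(1,b_i)\otimes d_i$ is a $1$-cycle of $\Gamma$ with coefficients in $\Div^0(\Gamma\tau)$. With coefficients in $\Div(\Gamma\tau)$, it is homologous to $m\,(1,\gamma_\tau)\otimes(\tau)$. Indeed, the difference is
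\[
\Big(\sum_iA_i\,(1,b_i)-m\,(1,\gamma_\tau)\Big)\otimes(\tau),
\]
and the first factor is closed by \eqref{eq:key}, hence a boundary in $F_\bullet$. The same holds for $C_\omega:=\sum_j(1,b'_j)\otimes d'_j$. Pairing $J$ with the $2$-cycle $C_\tau\times C_\omega$, by evaluation of functions, therefore gives
\[
\widehat J_p^\T(\tau,\omega)^{m^2}=\prod_{i,j}J(b_i,b'_j)(d_i\times d'_j).
\]
By Lemma \ref{lem:two}, the right-hand side is also the result of pairing the cocycle $\dv J$ with the cycle $C_\tau\times C_\omega$ through the $\Gamma^2$-invariant pairing
\[
\Big(\sum_gn(g)\Delta_{g,p},\ d\otimes d'\Big)\longmapsto\prod_g[d,gd']^{n(g)},\qquad d\in\Div^0(\Gamma\tau),\ d'\in\Div^0(\Gamma\omega).
\]
This depends only on the class of $\dv J$, so we may replace $\dv J$ by $D$. By \eqref{eq:D}, the outcome is $\Theta^\T(\tau,\omega)^{-1}$. The second assertion now follows from Theorem \ref{thm:product}, because $\C_p^\times/E_\tau$ is torsion-free.
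\end{proof}

Together with Corollary \ref{cor:anti}, the first identity also shows that $\widehat J_p^\T$ is well defined and antisymmetric up to $m^2$-th roots of unity. This recovers \cite[Proposition C]{Sp}.

\end{document}
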